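\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\LB}{\textsc{Largest Bond}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\SUBEXP}{\mathrm{SUBEXP}}

\title{Approximating the Largest Bond: Almost-Polynomial Hardness\\
and an $O(n^{\varepsilon})$-Approximation for 3-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bond of a connected graph is the set of edges crossing a partition of the
vertices into two connected parts. Duarte et al.\ proved that the largest bond
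cannot be approximated within any constant factor unless $\mathrm{P}=\NP$.
We show that, unless $\NP$ has subexponential-time algorithms, it cannot be
approximated within $n^{\gamma/\log\log n}$ for some $\gamma>0$, even on graphs
that are both 3-connected and chordal. We then show that there is little room for
improvement on either class. Our main result is a deterministic polynomial-time
$O(n^{\varepsilon})$-approximation for all 3-connected graphs, for every fixed
$\varepsilon>0$. For chordal graphs we obtain the ratio $n^{\gamma/\log\log n}$
in quasi-polynomial time, for every $\gamma>0$, and this is optimal for
quasi-polynomial time under the same hypothesis.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple connected graph on $n$ vertices. A nonempty set
of vertices is \emph{connected} if it induces a connected subgraph. When $S$ and
$V\setminus S$ are both connected, the set $\partial(S)$ of edges between them is
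a \emph{bond}, and these two sets are its \emph{sides}. An \emph{$st$-bond} has
$s$ and $t$ on different sides. We study the following optimization problem.

\medskip\noindent
\fbox{\parbox{.96\textwidth}{\LB\\
\textbf{Instance}: A connected graph $G$.\\
\textbf{Goal}: Find a bond of $G$ with as many edges as possible.}}
\medskip

A $\rho$-approximation returns a bond whose size is at least $1/\rho$ times the
optimum. We write $\log$ for the binary logarithm, $\QP$ for deterministic
quasi-polynomial time, and
$\SUBEXP=\bigcap_{\delta>0}\mathrm{DTIME}(2^{n^{\delta}})$.

The problem is NP-hard already on planar graphs~\cite{HV}, where it is dual to
finding a longest cycle. Duarte et al.~\cite{Duarte} studied it systematically.
Besides giving parameterized algorithms, they proved that it has no
constant-factor approximation unless $\mathrm{P}=\NP$. Later work treats the bond
polytope and exact algorithms for special classes~\cite{CJN,KT}, and the recent
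account of Kolman and Tiwary~\cite{KT} quotes the same inapproximability bound.

Little is known on the positive side. If only one side has to be connected, a
logarithmic approximation exists~\cite{HKMPS}, but it does not apply to bonds.
The extremal theory of bonds concentrates on 3-connected graphs. Ding, Dziobiak
and Wu~\cite{DDW} proved that these have bonds of size $\Omega(\sqrt{\log n})$
and conjectured the bound $\Omega(n^{\log_3 2})$. The optimum may be linear in
$n$, so even a constructive bound of the conjectured order would by itself
guarantee only a fixed polynomial ratio. We know of no earlier
$O(n^{\varepsilon})$-approximation for this class.

\subsection{Our contributions}

We first raise the lower bound of~\cite{Duarte} from a constant to an almost
polynomial factor. On 3-connected chordal graphs, \LB\ cannot be approximated
within $2^{\log^{1-\varepsilon}n}$ unless $\NP\subseteq\QP$, nor within
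$n^{\gamma/\log\log n}$, for some $\gamma>0$, unless $\NP\subseteq\SUBEXP$
(Theorem~\ref{thm:hard}). The reduction adapts the recursive embedding
of~\cite{Duarte} from edges to triangles. We let its depth grow with the input,
as Karger, Motwani and Ramkumar~\cite{KMR} did for longest paths.

Most of the paper shows how close this is to the truth. On chordal graphs, the
factor $n^{\Theta(1/\log\log n)}$ is the exact threshold for quasi-polynomial
time. On that class, moreover, no unbounded factor can be NP-hard unless
$\NP\subseteq\SUBEXP$ (Theorem~\ref{thm:chordal} and
Corollary~\ref{cor:chordal}).

Our main result is a polynomial-time $O(n^{\varepsilon})$-approximation on
3-connected graphs, for every $\varepsilon>0$ (Theorem~\ref{thm:main}). Its core
is a peeling procedure that splits one side of a bond into smaller instances in
which the two sides exchange roles. The basic peeling step is in the spirit of
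Tutte's argument for non-separating paths~\cite{Tutte}. The starting partition is
found with the algorithm of Robertson and Seymour~\cite{RS}, from a few guessed
vertices whose role resembles that of detection sets~\cite{Kleinberg,FM}. We do
not obtain such an algorithm for arbitrary graphs; see
Section~\ref{sec:conclusions}.

\section{Intractability results}

For disjoint vertex sets $A$ and $B$, let $e(A,B)$ be the number of edges between
them. If $A$ and $B$ are connected, then adding the other vertices one at a time
extends them to the sides of a bond of size at least $e(A,B)$. The next lemma
follows the argument used for $st$-bonds in~\cite{Duarte}.

\begin{lemma}\label{lem:half}
Let $H$ be 2-connected, let $s\neq t$ be vertices, and let $A,B$ be disjoint
connected sets. One can find in polynomial time an $st$-bond containing at least
half of the edges between $A$ and $B$.
\end{lemma}

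\begin{proof}
Let $F$ be this set of edges, and extend $A$ and $B$ to the sides of a bond. We
may assume that $s,t\in A$. By 2-connectivity and Menger's theorem, $H[A]$ has
two disjoint paths from $s$ and $t$ to vertices with neighbors in $B$. Extend
these paths to a partition of $A$ into two connected sets. Both sets are adjacent
to $B$. Move to $B$ the one that meets fewer edges of $F$.
\end{proof}

An instance $I$ of \textsc{Set Splitting} consists of $N$ elements and $M\geq2$
triples of elements. A 2-coloring \emph{splits} a triple if it uses both colors
on it. Put $\theta=0.96$. Guruswami~\cite{Guruswami} proved that it is NP-hard to
distinguish \emph{yes-instances}, where some coloring splits all triples, from
\emph{no-instances}, where every coloring splits at most $\theta M$ triples.

\begin{definition}
For $h\geq1$, let $w=h(N+3)^2+2$, and build $G_h(I)$ as follows. Start with a
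triangle, which is the only \emph{triple of level $0$}. For $j=1,\dots,h$ and
each triple $T$ of level $j-1$, add a new copy of the $N$ elements and make it a
clique together with $T$. The $M$ triples of this copy have level $j$. Finally,
for each triple $T$ of level $h$, add $w$ vertices with neighborhood $T$.
\end{definition}

This graph arises from a triangle by repeatedly adding a vertex whose
neighborhood is a clique of size at least three. Hence it is 3-connected and
chordal.

\begin{lemma}\label{lem:gap}
If $I$ is a yes-instance, then $G_h(I)$ has a bond of size at least $2wM^h$. If
$I$ is a no-instance, then every bond of $G_h(I)$ has size at most
$6w(\theta M)^h$.
\end{lemma}

\begin{proof}
In the first case, split the initial triangle and use a splitting coloring on
each copy. Give each vertex added in the final step the color that occurs once in
its neighborhood. Every added vertex has an earlier neighbor of its own color, so
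both color classes are connected. The final step contributes $2wM^h$ crossing
edges.

In the second case, consider first a bond that splits the initial triangle. If a
triple $T$ is not split, then all vertices built on top of it, directly or
indirectly, lie on the side of $T$. Indeed, $T$ separates them from the initial
triangle. Thus at most $(\theta M)^j$ triples of level $j$ are split, and the bond
has size at most
\[
2+h(N+3)^2(\theta M)^h+2w(\theta M)^h\leq 3w(\theta M)^h .
\]
By Lemma~\ref{lem:half}, an arbitrary bond has at most twice this size.
\end{proof}

\begin{theorem}\label{thm:hard}
The following hold for \LB, even on 3-connected chordal graphs.
\begin{enumerate}
\item[(a)] Unless $\NP\subseteq\QP$, there is no quasi-polynomial-time
$2^{\log^{1-\varepsilon}n}$-approximation for any $0<\varepsilon<1$.
\item[(b)] Unless $\NP\subseteq\SUBEXP$, for every $a\geq1$ there is $\gamma>0$
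such that no algorithm running in time $2^{O(\log^a n)}$ is an
$n^{\gamma/\log\log n}$-approximation.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell$ be the size of $I$. The graph $G_h(I)$ is built in time $\ell^{O(h)}$,
and its order $n$ satisfies $h\leq\log n\leq ch\log\ell$ for an absolute constant
$c$. By Lemma~\ref{lem:gap}, any ratio below $\theta^{-h}/3$ decides $I$.

For (a), take $h=\lceil\log^{1/\varepsilon}\ell\rceil$. Then $n$ is
quasi-polynomial in $\ell$, and $\log^{1-\varepsilon}n=o(h)$.

For (b), the hypothesis gives $\delta>0$ such that $I$ cannot be decided in time
$2^{O(\ell^{\delta})}$. Take $h=\lceil\ell^{\delta/(2a)}\rceil$. Then
$\log^a n=O(\ell^{\delta})$ and $\log\log n\geq\delta\log\ell/(2a)$. Therefore
$n^{\gamma/\log\log n}\leq2^{2ac\gamma h/\delta}$, which is below $\theta^{-h}/3$
when $\gamma$ is small and $\ell$ is large.
\end{proof}

Taking $h$ constant recovers the theorem of~\cite{Duarte} on this smaller class.

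\section{Approximation algorithms}

\subsection{On chordal graphs}

\begin{theorem}\label{thm:chordal}
Given a chordal graph and an integer $p\geq2$, one can approximate \LB\ within
$2n^{1/\log p}$ in time $n^{O(p\log n)}$.
\end{theorem}

\begin{proof}
We consider more general instances $(H,Z,P_1,P_2)$, where $H$ is connected and
chordal, $Z$ is a nonempty clique, and $P_1,P_2\subseteq Z$ are disjoint. A
solution is a partition of $V(H)$ into connected sets $S_1\supseteq P_1$ and
$S_2\supseteq P_2$ that both meet $Z$. Its value is the number of crossing edges
not contained in $Z$; we use the value $0$ if there is no solution. Put
$s=|V(H)\setminus Z|$. We show by induction on $t$ how to achieve the ratio $2^t$
when $s<p^t$. The case $t=0$ is trivial. The theorem follows by taking
$t=\lfloor\log_p n\rfloor+1$ and $P_1=P_2=\emptyset$, and trying every edge as $Z$.

\smallskip\noindent\textbf{A tree decomposition.}
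By chordality, we can order the vertices, beginning with $Z$, so that the set
$N^-(v)$ of earlier neighbors of each vertex $v$ is a clique. No inner vertex of
an induced path comes after both of its neighbors on the path. So a shortest path
to $Z$ within a connected set is decreasing. In particular, a set meeting $Z$ is
connected if and only if each of its vertices outside $Z$ has an earlier neighbor
in the set.

Take a root with bag $Z$ and, for each $v\notin Z$, a node $v$ with bag
$N^-(v)\cup\{v\}$. The parent of $v$ is the last vertex of $N^-(v)$, or the root
if that vertex is in $Z$. The bag of the parent contains $N^-(v)$. This is a tree
decomposition in which the subtree $T_v$ rooted at $v$ has neighborhood $N^-(v)$
in $H$. Call the root and all nodes with $|T_v|>s/p$ \emph{heavy}, and the others
\emph{light}.

A \emph{skeleton} is a pair of disjoint connected sets $R_1\supseteq P_1$ and
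$R_2\supseteq P_2$, both meeting $Z$ and otherwise consisting of heavy vertices,
such that every bag has at most $2p$ vertices of each $R_i\setminus P_i$. A heavy
node is \emph{live} if its bag meets both $R_1$ and $R_2$. The \emph{score} of the
skeleton is the sum of the following terms:
\begin{itemize}
\item for each live non-root node $v$, the number of edges from $v$ to $N^-(v)$
that lie inside neither $R_1$ nor $R_2$;
\item for each light child $u$ of a live node, the value found recursively for
\[
\bigl(H[T_u\cup N^-(u)],\;N^-(u),\;R_1\cap N^-(u),\;R_2\cap N^-(u)\bigr).
\]
\end{itemize}
Each constraint and each term depends on a single bag. Dynamic programming
therefore finds a skeleton of maximum score with $n^{O(p)}$ work and $n^{O(p)}$
recursive calls. This gives the stated running time.

\smallskip\noindent\textbf{Some skeleton has a large score.}
Let $(S_1,S_2)$ be optimal. If $N^-(v)$ lies in one side, then so does $T_v$.
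Hence the heavy nodes whose bags meet both sides form a subtree containing the
root, and it has at most $p$ leaves. For each leaf and each $i$, take a shortest
path in $H[S_i]$ from the bag of the leaf to $Z$. It is decreasing, it meets every
bag between that leaf and the root, and it meets each clique at most twice. Let
$R_i$ be the union of $P_i$ and these paths. This is a skeleton in which all nodes
of the subtree are live. Every crossing edge outside $Z$ is counted by a term of
the first kind, or belongs to a recursive instance for which the restriction of
$(S_1,S_2)$ is a solution. By induction, the score is at least $2^{-(t-1)}$ times
the optimum.

\smallskip\noindent\textbf{Rounding.}
Give color $i$ to $R_i$, and color the other vertices of live bags independently
and uniformly. Those vertices are adjacent to both $R_1$ and $R_2$, so the classes
remain connected. In each recursive solution used in the score, let every vertex
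of $T_u$ point to an earlier neighbor on its own side. It takes the color of the
vertex of $N^-(u)$ reached by following pointers. The ends of a crossing edge of
that solution reach distinct vertices that are not in the same $R_i$. Thus each
edge counted by the score crosses with probability at least $1/2$. Derandomize by
conditional expectations, and extend the two classes to a partition.
\end{proof}

Taking $p=\lceil\log^{2/\gamma}n\rceil$ or $p=\lceil n^{\delta/2}\rceil$ gives the
following.

\begin{corollary}\label{cor:chordal}
On chordal graphs, \LB\ has an $n^{\gamma/\log\log n}$-approximation in
quasi-polynomial time for every $\gamma>0$, and a constant-factor approximation
in time $2^{O(n^{\delta})}$ for every $\delta>0$.
\end{corollary}

The first statement matches Theorem~\ref{thm:hard}(b). By the second, a
polynomial-time reduction proving NP-hardness on chordal graphs for a factor that
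tends to infinity would give $\NP\subseteq\SUBEXP$.

\subsection{On 3-connected graphs}

From now on $G$ is 3-connected. For $X\subseteq V$, let $N(X)$ be the set of
vertices outside $X$ with a neighbor in $X$. Let $\bd(X)$ be the set of vertices
of $X$ with a neighbor outside $X$. Both always refer to $G$.

The plan is to let one side of a bond invade the other. While there are many
places to enter, this splits the invaded side into much smaller instances at the
cost of a constant factor. The process can stall only on sets with a small
boundary. We keep a table of solutions for those sets, and choose the starting
partition so that none of them holds a large share of the optimum.

Fix $0<\varepsilon<1$, and choose an integer $q\geq8$ such that
\begin{equation}\label{eq:q}
2(2/q)^{\varepsilon}+8\sum_{j\geq1}\frac1j\min\{2/q,1/j\}^{\varepsilon}\leq\frac14 .
\end{equation}
This is possible by dominated convergence. Put $d=q^2+q$ and $k=32d$. Choose an
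integer $r\geq16k^3$ with $200k^7(2k/r)^{\varepsilon}\leq1$. These four numbers
depend only on $\varepsilon$. Finally, put $\alpha=r(1+\ln n)$.

\subsubsection{Pieces and regions}

\begin{definition}
A \emph{piece} is a connected set $X$ with $2\leq|N(X)|\leq k$. A \emph{pair} for
$X$ consists of two disjoint connected subsets of $X\cup N(X)$, each containing
exactly one vertex of $N(X)$, its \emph{root}. The \emph{value} of the pair is the
number of edges between the two sets that have an end in $X$. The largest value
is denoted by $\opt(X)$.
\end{definition}

A piece $X$ is a component of $G-N(X)$, so there are $O(n^{k+1})$ pieces. For
distinct $a,b\in N(X)$, the pair $(\{a\},X\cup\{b\})$ has positive value. We will
process the pieces by increasing size, and store for each $X$ a pair whose value
$\tau(X)\geq1$ satisfies
\begin{equation}\label{eq:table}
\opt(X)^{1-\varepsilon}\leq\alpha\,\tau(X)\,|X|^{\varepsilon}.
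\end{equation}

\begin{lemma}\label{lem:root}
Let $X$ be a piece, and let $A,B\subseteq V$ be disjoint connected sets, neither
contained in $X$. If $f$ edges between $A$ and $B$ have an end in $X$, then one
can find in polynomial time a pair for $X$ of value at least $f/k^2$.
\end{lemma}

\begin{proof}
Attach each component of $G[A\cap X]$ to one of its neighbors in $A\cap N(X)$.
This partitions $A\cap(X\cup N(X))$ into at most $k$ connected sets, each with one
vertex in $N(X)$. Do the same for $B$, and take the best of the at most $k^2$
resulting pairs.
\end{proof}

\begin{definition}
A \emph{region} $(R,D)$ consists of a connected set $R\neq V$ and a set
$D\subseteq R$ with $1\leq|D|\leq k$. Its \emph{size} is $|R\setminus D|$. A
\emph{solution} is a connected set $S$ with $D\subseteq S\subseteq R$ such that
every component of $G[R\setminus S]$ has a neighbor outside $R$. Its value
$\val(S)$ counts all edges leaving $S$, except those from $D$ to $V\setminus R$.
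\end{definition}

The set $R$ is always a solution. If $|D|=1$ and the size is positive, then
$\val(R)\geq1$, because $G-D$ is connected.

\subsubsection{Peeling}

Let $C\neq V$ be connected, and let $Z\subseteq C$ be a set of \emph{terminals}.
We call $(C,Z)$ \emph{tight} if every vertex of $\bd(C)$ is a terminal or a cut
vertex of $G[C]$. For $|C|\geq2$, let $\cT$ be the tree whose nodes are the blocks
of $G[C]$, its cut vertices and the terminals, where a block is adjacent to those
of these vertices that it contains. A block is \emph{large} if it has at least
three vertices. The other blocks are the bridges of $G[C]$.

\begin{lemma}\label{lem:tight}
Let $(C,Z)$ be tight, with $|C|\geq2$.
\begin{enumerate}
\item[(a)] For each block $B$, all vertices of $\bd(B)$ are neighbors of $B$ in
$\cT$. Large blocks have degree at least three in $\cT$, and all leaves of $\cT$
are terminals.
\item[(b)] There are at most $|Z|$ large blocks, and each has degree at most $|Z|$
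in $\cT$.
\item[(c)] There are at most $|\bd(C)|+|Z|$ bridges.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex of $\bd(B)$ is a cut vertex of $G[C]$ or lies in $\bd(C)$, so it is a
node of $\cT$. Since $G$ is 3-connected and $B\neq V$, we have
$|\bd(B)|\geq\min\{3,|B|\}$. Thus neither a block nor a cut vertex is a leaf, and
(a) follows. A tree with at most $|Z|$ leaves has maximum degree at most $|Z|$ and
at most $|Z|$ nodes of degree three or more. This gives (b).

For (c), root $\cT$ at a leaf and map each bridge to its child $v$. This map is
injective. If $v\notin\bd(C)$, then $v$ has at least three neighbors in $C$, so
either $v$ or one of its children has degree at least three in $\cT$. This happens
for at most $|Z|$ vertices $v$.
\end{proof}

Let $(C,Z)$ be tight with $|Z|\geq2$, and let $z$ be a terminal that is not a cut
vertex. To \emph{peel} $z$, first delete $z$. Then, as long as the current set
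$C'$ has a vertex in $\bd(C')\setminus Z$ that is not a cut vertex of $G[C']$,
delete one, breaking ties by a fixed order. Every intermediate set is connected
and contains $Z\setminus\{z\}$. The final set is tight with these terminals.

The \emph{stem} $Q(z)$ consists of $z$ and the deleted vertices that were cut
vertices of $G[C]$. The other deleted vertices form the \emph{bulb} $U(z)$, which
we order by time of deletion.

\begin{lemma}\label{lem:peel}
The stem and the bulb have the following properties.
\begin{enumerate}
\item[(a)] $Q(z)$ induces a path from $z$ to a vertex $a$, its \emph{tip},
possibly with $a=z$. The vertices of $Q(z)\setminus\{a\}$ lie in $\bd(C)$ and have
no neighbors in $C\setminus Q(z)$.
\item[(b)] Each vertex of $Q(z)\setminus\{z\}$ separates $z$ from
$Z\setminus\{z\}$ in $G[C]$.
\item[(c)] $U(z)$ is disjoint from $\bd(C)$ and is deleted after $Q(z)$. For each
initial segment $U$ of $U(z)$, the set $U\cup\{a\}$ is connected.
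\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in Q(z)\setminus\{z\}$. Every component of $G[C]-x$ contains a terminal, by
Lemma~\ref{lem:tight}(a). The terminals other than $z$ lie in a single component,
because they remain connected after the peeling. So there are exactly two
components, and one of them, $C_x$, has $z$ as its only terminal and is entirely
deleted. This proves (b).

The part of $\cT$ corresponding to $C_x$ has only the leaf $z$. It is therefore a
path, and its blocks are bridges. Hence $C_x\cup\{x\}$ induces a path from $z$ to
$x$, contained in $Q(z)$. These paths are nested, so $Q(z)$ is the longest of
them. Its vertices other than the tip have at most two neighbors in $C$, all on
the path, and so they lie in $\bd(C)$. This proves (a).

By tightness, $U(z)$ avoids $\bd(C)$. Thus each vertex of $U(z)$ is deleted after
one of its neighbors, which belongs to $U(z)\cup\{a\}$ by (a). Finally, $a$ is a
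cut vertex as long as another vertex of the stem remains. This proves (c).
\end{proof}

\subsubsection{Passes}

We now describe a recursive procedure $\textsc{Solve}(R,D)$ that returns a
solution of a region of size $s$. If $s\leq q$, it returns $R$. Assume that $s>q$,
and put $\sigma=\lceil s/q\rceil$, so that $\sigma\leq2s/q\leq s/4$.

All recursive calls arise in the following way. Let $Q$ be a stem in $C$ with tip
$a$, and let $U$ be an initial segment of its bulb. Compute
$S'=\textsc{Solve}(U\cup\{a\},\{a\})$. The \emph{branch} of $(C,Q,U)$ is whichever
of the sets $A=Q\cup S'$ and $A=Q\cup U$ has the larger \emph{gain}
$g=e(A,C\setminus A)$. By Lemma~\ref{lem:peel}, all neighbors of $U$ other than
$a$ lie in $C\setminus(Q\cup U)$. Consequently
\begin{equation}\label{eq:gain}
g\geq\val(S')\qquad\text{and}\qquad g\geq e\bigl(Q\cup U,\;C\setminus(Q\cup U)\bigr).
\end{equation}
For either choice of $A$, the set $A$ is connected, and every component of
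$G[U\setminus A]$ has a neighbor in $C\setminus(Q\cup U)$.

A \emph{pass} on a solution $S$ peels a working copy $C$ of $S$. Initially $C=S$
and $Z=D\cup\bd(S)$, and the terminals outside $D$ are \emph{open}. The pass
performs \emph{steps} $1,2,\dots$, where step $i$ defines a set $W_i$, a gain
$g_i$ and an \emph{anchor} $y_i$. It repeats the following instructions.
\begin{enumerate}
\item Remove from $Z$ every open terminal that is a cut vertex of $G[C]$. If no
open terminal remains, stop. The pass is then \emph{complete}.
\item For each open terminal $z$, compute $Q(z)$ and $U(z)$. The \emph{cell}
$W(z)$ is the union of $Q(z)$ and all $W_j$ with $y_j\in Q(z)$. The \emph{load} of
$z$ is the largest $g_j$ with $W_j\subseteq W(z)$, or $0$ if there is none. Select
an open terminal $z$ of minimum load.
\item If $|U(z)|\geq\sigma$, \emph{freeze} $z$: it stays in $Z$ but is no longer
open. Record $(C,Q(z),U,W(z))$, where $U$ consists of the first $\sigma$ vertices
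of $U(z)$. If $k$ terminals are now frozen, stop. The pass is then
\emph{interrupted}.
\item If $|U(z)|<\sigma$, perform the next step $i$. Put $Q_i=Q(z)$, $U_i=U(z)$
and $W_i=W(z)\cup U_i$. Let $A_i$ be the branch of $(C,Q_i,U_i)$ and $g_i$ its
gain. Remove $z$ from $Z$, and replace $C$ by $C_i=C\setminus(Q_i\cup U_i)$. Let
$y_i$ be any vertex of $C_i$ adjacent to $Q_i\cup U_i$.
\end{enumerate}

The pair $(C,Z)$ stays tight, and $D\subseteq Z$. An anchor lies in $\bd(C)$ as
long as it lies in $C$, so it can be deleted only as part of a stem. Induction on
the steps now gives the following invariant.

\begin{quote}
$(\ast)$ Any two sets $W_i$ are disjoint or nested. Those whose anchors lie in the
current set $C$ partition $S\setminus C$. Each $W_i$ is connected and adjacent to
its anchor. Each cell is connected and contains a vertex of $\bd(S)\setminus D$.
\end{quote}

\begin{lemma}\label{lem:cells}
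Whenever instruction 2 is executed, the cells of the open terminals and the
recorded cells of the frozen terminals are pairwise disjoint.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:peel}(b), the stem $Q(z)$ lies in every connected subset of $C$
that contains $z$ and $D$. So, while $z$ remains a terminal, peeling another
terminal never deletes a vertex of this stem. The stems in question are therefore
disjoint subsets of the current set $C$, and the claim follows from $(\ast)$.
\end{proof}

Selecting a terminal of minimum load allows many branches to be used together.

\begin{lemma}\label{lem:harvest}
If $j$ steps of a pass have gain at least $x>0$, then one can find in polynomial
time a solution of value at least $jx/8$.
\end{lemma}

\begin{proof}
Call these steps \emph{big}. Call a big step \emph{primary} if its terminal had
load less than $x$. The sets $W_i$ of primary steps cannot be nested, so they are
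disjoint.

We claim that at least $j/2$ steps are primary. This is clear if no terminal of
load at least $x$ is ever selected. Otherwise consider the first such selection,
and let $\ell$ be the number of open terminals at that moment. Each of their cells
contains the set $W_i$ of an earlier big step. All earlier big steps are primary,
and by Lemma~\ref{lem:cells} there are at least $\ell$ of them. At most $\ell$
further steps take place, which proves the claim.

Let $J$ be a uniformly random set of primary steps, and put
$S_0=S\setminus\bigcup_{i\in J}W_i$. This set contains the final set $C$. If a set
$Q_h\cup U_h$ lies in $S_0$, then so does its anchor. Following anchors, we see
that $S_0$ is connected. Obtain $S_1$ from $S_0$ by adding, for each $i\in J$, the
components of $G[U_i\setminus A_i]$ that have a neighbor in $S_0$. For $i\in J$,
the set $W_i\setminus S_1$ is connected and contains a vertex of $\bd(S)$. It is
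thus adjacent to $V\setminus R$ or to a component of $G[R\setminus S]$. Hence
$S_1$ is a solution.

Consider an edge counted by $g_i$, where $i$ is primary. It joins $A_i$ either to
a vertex $y\in C_i$, or to a component of $G[U_i\setminus A_i]$ that has a
neighbor $y\in C_i$. The vertex $y$ is outside $W_i$ and belongs to $W_h$ for at
most one primary step $h$. With probability at least $1/4$ we have $i\in J$ and
$y\in S_0$. The edge is then counted by $\val(S_1)$, and its end outside $S_1$
determines $i$. So the expected value of $S_1$ is at least $jx/8$. Each of these
events depends on at most two random choices, and conditional expectations make
the construction deterministic.
\end{proof}

An interrupted pass is used to modify $S$. For $W\subseteq S$, let $c(W)$ be the
number of edges counted by $\val(S)$ that have an end in $W$.

\begin{lemma}\label{lem:move}
Let $(C,Q,U,W)$ be the record of a frozen terminal, and let $A$ be either
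$Q\cup U$ or the branch of $(C,Q,U)$. Then $S\setminus(W\cup A)$ is a solution of
value at least $\val(S)-c(W)+e(A,C\setminus A)$.
\end{lemma}

\begin{proof}
The set $C\setminus(Q\cup U)$ occurs during the peeling, so it is connected and
contains $D$. The components of $G[U\setminus A]$ are adjacent to it. By $(\ast)$
at the time of the record, the rest of $S\setminus(W\cup A)$ consists of sets
$W_j$ anchored in $\bd(C)\setminus Q$, which avoids $U$. So $S\setminus(W\cup A)$
is connected. It is a solution because $W\cup A$ is connected and meets $\bd(S)$.
No edge leaves $S$ from $U$, so only $c(W)$ counted edges are lost. All edges
between $A$ and $C\setminus A$ are gained.
\end{proof}

What remains after a complete pass is handled by the table. Suppose that
$|D|=1$, so that the final pair $(C,Z)$ has $|Z|\leq k$. Let $B$ be a large block
of $G[C]$, and delete from $B$ its neighbors in $\cT$. By Lemma~\ref{lem:tight}
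and 3-connectivity, each remaining component $X$ is a piece with
\begin{equation}\label{eq:inside}
X\subseteq R\setminus D\qquad\text{and}\qquad N(X)\subseteq R .
\end{equation}
We call these the \emph{pieces of $B$}. All edges meeting them lie in $B$.

\begin{lemma}\label{lem:block}
In this situation, one can find in polynomial time a solution of value at least
$\sum_X\tau(X)/(2k^2)$, where $X$ ranges over the pieces of $B$.
\end{lemma}

\begin{proof}
Group the stored pairs by their two roots. There are at most $k^2$ groups. Taking
unions within the best group gives two disjoint connected subsets of $R$ joined by
at least $\sum_X\tau(X)/k^2$ edges. Add to $G[R]$ a vertex $t$ adjacent to
$\bd(R)$. The resulting graph is 2-connected, since $R$ is connected and $G$ has
no cut vertex. Apply Lemma~\ref{lem:half} to $t$ and the vertex of $D$. The side
containing $D$ is the required solution.
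\end{proof}

\subsubsection{Solving a region}

For $s>q$, the procedure $\textsc{Solve}(R,D)$ explores a search tree of
solutions, with root $R$. It runs a pass at each node.
\begin{itemize}
\item If the pass is interrupted and the node has depth less than $d$, its
children are the $2k$ solutions given by Lemma~\ref{lem:move}.
\item If the pass is complete, the procedure computes the solution of
Lemma~\ref{lem:harvest} for each positive gain $x$. When $|D|=1$, it also computes
the solution of Lemma~\ref{lem:block} for each large block.
\end{itemize}
It returns the best solution encountered. Including its recursive calls, it
consults the table only for pieces satisfying~\eqref{eq:inside}.

The search tree has bounded size, and the bulbs $U_i$ of one pass are disjoint.
Thus the recursive calls have size at most $s/4$ each and total size $O(s)$, with
a constant depending only on $\varepsilon$. The remaining work is polynomial in
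$n$. The recursion has depth $O(\log n)$, so \textsc{Solve} runs in polynomial
time.

\begin{lemma}\label{lem:solve}
Let $(R,D)$ be a region of size $s$, and suppose that \eqref{eq:table} holds for
all pieces satisfying~\eqref{eq:inside}. Let $F$ be a set of edges between two
disjoint connected sets, neither contained in $R\setminus D$. Let $\lambda\geq1$
be such that every $Y\subseteq R$ with $|\bd(Y)|\leq2k$ contains at most $\lambda$
edges of $F$. Let $\mu$ be the number of edges of $F$ meeting $R\setminus D$, let
$v$ be the value of $\textsc{Solve}(R,D)$, and put
$\Gamma=50k^5\alpha\lambda^{\varepsilon}$. Then
\[
\mu\leq\Gamma vs^{\varepsilon}+2k^2\lambda,
\qquad\text{and}\qquad
\mu\leq\Gamma vs^{\varepsilon}\ \text{ if }|D|=1.
\]
\end{lemma}

\begin{proof}
We use induction on $s$, and may assume that $\mu>0$. Then $s\geq1$, and $v\geq1$
if $|D|=1$. For $s\leq q$ there are at most $2k^2$ edges inside $R$, so
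$\mu\leq v+2k^2$ and both bounds hold.

Let $s>q$. The recursive calls inherit the hypotheses, with the same $F$ and
$\lambda$. By induction and~\eqref{eq:gain}, if the branch of $(C,Q,U)$ has gain
$g$, then
\begin{equation}\label{eq:ih}
\text{at most }\Gamma g|U|^{\varepsilon}\text{ edges of }F\text{ meet }U.
\end{equation}

\smallskip\noindent\textbf{A path in the search tree.}
We descend from the root, maintaining a set $F'\subseteq F$ of edges that all meet
$S\setminus D$, where $S$ is the current solution. Initially $F'$ consists of the
$\mu$ edges meeting $R\setminus D$.

Suppose that the pass on $S$ is interrupted. Its $k$ recorded cells are disjoint.
Fewer than $k/2$ of them meet more than $4\mu/k$ edges of $F'$, and fewer than
$k/2$ have $c(W)>2v/k$. Choose a record $(C,Q,U,W)$ with neither property. If $U$
meets at least $\mu/q^2$ edges of $F'$, apply Lemma~\ref{lem:move} with the
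branch, and call the move \emph{useful}. Otherwise apply it with $A=Q\cup U$. In
both cases, delete from $F'$ the edges meeting $W\cup U$.

There are at most $q^2$ useful moves. Each other move removes at least
$\sigma\geq s/q$ vertices from $S\setminus D$, so there are at most $q$ of those.
We therefore reach a complete pass at depth at most $d$.

The cells account for at most $4d\mu/k=\mu/8$ deleted edges. The sets $U$ of moves
that are not useful account for at most $\mu/q\leq\mu/8$. By
Lemma~\ref{lem:move}, the gains of the useful moves sum to at most
$v+2dv/k\leq2v$. Using~\eqref{eq:ih} for these moves, the total number of deleted
edges is at most
\begin{equation}\label{eq:deleted}
\mu/4+2(2/q)^{\varepsilon}\,\Gamma vs^{\varepsilon}.
\end{equation}

\smallskip\noindent\textbf{The complete pass.}
Let $S$ be the solution reached, and let $(C,Z)$ be the final pair of its pass, so
that $|Z|\leq2k$. We count the edges left in $F'$.

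By Lemma~\ref{lem:harvest}, the $j$th largest gain is at most $8v/j$. The $j$th
largest bulb $U_i$ has at most $s\min\{2/q,1/j\}$ vertices. By~\eqref{eq:ih} and
the rearrangement inequality, the number of edges of $F'$ meeting these bulbs is
at most
\begin{equation}\label{eq:bulbs}
\Gamma\sum_i g_i|U_i|^{\varepsilon}
\leq8\Gamma vs^{\varepsilon}\sum_{j\geq1}\frac1j\min\{2/q,1/j\}^{\varepsilon}.
\end{equation}

Call an edge \emph{exposed} if it is counted by $\val(S)$, or joins $Q_i\cup U_i$
to $C_i$ for some $i$. By~\eqref{eq:gain}, the number of exposed edges is at most
\[
v+\sum_i g_i\leq v+8v(1+\ln n)\leq9\alpha v .
\]
Consider a vertex that lies in $\bd(C)\setminus D$, or lies in a stem $Q_i$ and is
not its tip. It has a neighbor that is outside $S$ or was deleted in an earlier
step; for stem vertices this is Lemma~\ref{lem:peel}(a). The edge to that neighbor
is exposed, and distinct vertices receive distinct edges. So there are at most
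$9\alpha v$ such vertices. By Lemma~\ref{lem:tight}(c), the edges of the stems
$Q_i$ and the bridges of $G[C]$ together number at most $9\alpha v+3k$.

Every edge of $F'$ not yet counted lies in a large block of $G[C]$. Let $\beta$ be
the number of these edges. Adding \eqref{eq:deleted}, \eqref{eq:bulbs} and the
last two bounds, and using~\eqref{eq:q}, we obtain
\begin{equation}\label{eq:total}
\tfrac34\mu\leq\tfrac14\Gamma vs^{\varepsilon}+18\alpha v+3k+\beta .
\end{equation}
By Lemma~\ref{lem:tight}, there are at most $2k$ large blocks, each with at most
$2k$ boundary vertices. Hence $\beta\leq2k\lambda$, and the first bound of the
lemma follows from~\eqref{eq:total}.

Suppose now that $|D|=1$. There are at most $k$ large blocks. In each of them, all
but at most $k^2$ edges meet one of its pieces. The number $f_X$ of edges of $F$
meeting such a piece $X$ is at most $\lambda$. It is also at most $k^2\opt(X)$, by
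Lemma~\ref{lem:root}. So~\eqref{eq:table} gives
\[
f_X\leq\lambda^{\varepsilon}\bigl(k^2\opt(X)\bigr)^{1-\varepsilon}
\leq k^2\alpha\lambda^{\varepsilon}s^{\varepsilon}\tau(X).
\]
Within one block we have $\sum_X\tau(X)\leq2k^2v$, by Lemma~\ref{lem:block}.
Therefore $\beta\leq k^3+2k^5\alpha\lambda^{\varepsilon}vs^{\varepsilon}$. Since
$v\geq1$, the last three terms of~\eqref{eq:total} sum to at most
$\Gamma vs^{\varepsilon}/2$. This proves the second bound.
\end{proof}

\subsubsection{Filling the table}

We use the following theorem of Robertson and Seymour~\cite{RS}. For fixed $r$,
given a graph and two sets $T_1,T_2$ of at most $r$ vertices each, one can decide
in polynomial time whether there are disjoint connected sets containing $T_1$ and
$T_2$, respectively. The sets can then be found by deleting edges for as long as
the answer remains positive.

\begin{lemma}\label{lem:table}
Let $X$ be a piece. Given pairs satisfying~\eqref{eq:table} for all smaller
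pieces, one can find such a pair for $X$ in polynomial time.
\end{lemma}

\begin{proof}
Put $\bar X=X\cup N(X)$. Try all disjoint sets $T_1,T_2\subseteq\bar X$ that have
at most $r$ vertices each and both meet $N(X)$. Whenever $G[\bar X]$ has disjoint
connected sets containing them, extend those sets to a partition $(R_1,R_2)$ of
$\bar X$ into connected sets. For $i=1,2$, put $D_i=R_i\cap N(X)$ and compute
$S_i=\textsc{Solve}(R_i,D_i)$. Since $R_i\neq\bar X$, the pieces
satisfying~\eqref{eq:inside} are proper subsets of $X$, so their pairs are
available.

Each component of $G[R_i\setminus S_i]$ lies in $X$ and has a neighbor outside
$R_i$, necessarily in $R_{3-i}$. Thus $S_i$ and $\bar X\setminus S_i$ are
connected, and both meet $N(X)$. All edges counted by $\val(S_i)$ join these two
sets and have an end in $X$. Lemma~\ref{lem:root} gives a pair of value at least
$\val(S_i)/k^2$. Store the best among all these pairs and one arbitrary pair of
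positive value.

To prove~\eqref{eq:table}, let $(A_1,A_2)$ be an optimal pair, and let $F$ be the
set of the $f=\opt(X)$ edges that it counts. We may assume that $f>r$, as
$\alpha\geq r$. Take a spanning tree of each $G[A_i]$, and weight every vertex by
the number of edges of $F$ incident with it. Each tree has total weight $f$. In
each tree, repeatedly select a deepest vertex whose subtree has weight more than
$f/r$, and discard that subtree. Fewer than $r$ vertices are selected. Let $T_i$
consist of them and the root of $A_i$. Deleting $T_i$ from the original tree
leaves components of weight at most $f/r$.

The algorithm tries these sets $T_1,T_2$ and finds a partition $(R_1,R_2)$ with
$T_i\subseteq R_i$. Let $Y\subseteq R_1$ satisfy $|\bd(Y)|\leq2k$. Then $Y$ avoids
$T_2$. Each component of the second tree minus $T_2$ is adjacent to $T_2$, so if
it meets $Y$ then it meets $\bd(Y)$. Hence $Y$ meets at most $2k$ such components,
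and contains at most $\lambda=2kf/r$ edges of $F$. The same holds for $R_2$. Since
$\lambda\geq1$, Lemma~\ref{lem:solve} applies to both regions.

The sets $R_1\setminus D_1$ and $R_2\setminus D_2$ partition $X$, so one of them
meets at least $f/2$ edges of $F$. For that region we get
\[
\frac f2\leq50k^5\alpha\Bigl(\frac{2kf}{r}\Bigr)^{\varepsilon}
\cdot k^2\tau(X)\,|X|^{\varepsilon}+\frac{4k^3f}{r}.
\]
The last term is at most $f/4$. It follows that
$f^{1-\varepsilon}\leq200k^7(2k/r)^{\varepsilon}\,\alpha\,\tau(X)|X|^{\varepsilon}$,
and the choice of $r$ gives~\eqref{eq:table}.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, \LB\ has a deterministic polynomial-time
$O(n^{\varepsilon})$-approximation on 3-connected graphs.
\end{theorem}

\begin{proof}
Fill the table using Lemma~\ref{lem:table}, and extend the best stored pair to a
bond. Let $a$ and $b$ lie on different sides of a largest bond, whose size is
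$\mathrm{OPT}\geq3$. The set $X=V\setminus\{a,b\}$ is a piece, and
$\mathrm{OPT}-1\leq\opt(X)\leq n^2$. By~\eqref{eq:table},
\[
\tau(X)\geq\frac{\opt(X)}{\alpha n^{3\varepsilon}}
\geq\frac{\mathrm{OPT}}{2\alpha n^{3\varepsilon}} .
\]
As $\alpha=O(\log n)$, the ratio is $O(n^{4\varepsilon})$. It remains to replace
$\varepsilon$ by $\varepsilon/4$.
\end{proof}

By Lemma~\ref{lem:half}, the same ratio holds for finding a largest $st$-bond of a
3-connected graph.

\section{Conclusions}\label{sec:conclusions}

Table~\ref{table} collects the bounds. They determine the threshold on chordal
graphs for quasi-polynomial time. On 3-connected graphs, they place the best
polynomial-time ratio above $n^{\gamma/\log\log n}$ and below every fixed power
of $n$.

\begin{table}[h]
\centering
\caption{Approximability of \LB. The lower bounds assume
$\NP\not\subseteq\SUBEXP$.}\label{table}
\smallskip
\begin{tabular}{|l|l|l|}
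\hline
Graph class & Lower bound & Algorithm\\
\hline\hline
Chordal & $n^{\Omega(1/\log\log n)}$ [Th.~\ref{thm:hard}]
& $n^{\gamma/\log\log n}$, quasi-polynomial time [Cor.~\ref{cor:chordal}]\\
3-connected & $n^{\Omega(1/\log\log n)}$ [Th.~\ref{thm:hard}]
& $O(n^{\varepsilon})$, polynomial time [Th.~\ref{thm:main}]\\
All graphs & $n^{\Omega(1/\log\log n)}$ [Th.~\ref{thm:hard}]
& $O(n^{\varepsilon})$ is open\\
\hline
\end{tabular}
\end{table}

We have not been able to remove 3-connectivity from Theorem~\ref{thm:main}.
Without it, Lemma~\ref{lem:tight} fails: a stem may run through many large blocks
with only two boundary vertices each, and our analysis does not recover the
optimal edges inside them. Whether all graphs admit an
$O(n^{\varepsilon})$-approximation remains open. We also do not know whether the
ratio $n^{O(1/\log\log n)}$ is attainable on 3-connected graphs.

\end{document}
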